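\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Ho}{\mathsf H}

\begin{document}

\title{Light rings and their topological charge for rotating black holes in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The photon spheres of a static, spherically symmetric black hole have total topological charge $-1$ in every dimension. We remove both staticity and spherical symmetry. We treat non-extremal stationary black holes in $D\ge4$ with at least one rotational symmetry, any number of horizons, any topology, and flat, anti-de Sitter or de Sitter asymptotics. Neither field equations nor circularity are assumed. A mountain-pass argument shows that light rings always exist. If the symmetry orbits are timelike outside the horizons, there is a light ring for every direction of the angular momentum. For a generic direction the total charge is then a relative Euler characteristic of the orbit space. For a spherical black hole it equals $-1$ when the symmetry rotates its planes independently, and $-k$ when a single circle rotates $k$ planes. For other topologies it can be zero or positive. A lower bound nevertheless holds for all topologies: if the light rings are non-degenerate, $n$ black holes have at least $n$ exponentially unstable ones for each generic direction.
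\end{abstract}

\maketitle

\section{Introduction}

Much of what is observed of a black hole is controlled by light that orbits it. Unstable photon orbits fix the edge of the shadow and the high-frequency quasinormal modes \cite{Cardoso}. In spherical symmetry they fill a photon sphere (PS). Around a rotating black hole the corresponding objects are light rings (LRs), the null geodesics that follow a Killing field.

In more than four dimensions, spherical symmetry describes only a small part of the known black holes. There are solutions rotating in several planes \cite{MP}, black rings \cite{ER}, and regular solutions with several horizons \cite{EF}. For an analytic, non-extremal, rotating vacuum black hole, the rigidity theorem guarantees only a group $U(1)^N$ of rotations with $N\ge1$, for which the horizon is a Killing horizon \cite{HIW}. A general theorem on LRs should need no more symmetry than this.

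The topological study of LRs started with Cunha, Berti and Herdeiro \cite{CBH}, who showed that the LRs of horizonless objects come in pairs. Cunha and Herdeiro \cite{CH} found the total charge $-1$, for each rotation sense, for four-dimensional circular black holes. Related existence results were given in Refs.~\cite{GG,GS}, and Cunha, Herdeiro and Novo \cite{CHN} obtained $-n$ for $n$ spherical or toroidal horizons. Wei \cite{Wei} treated static spherical black holes with flat, anti-de Sitter (AdS) and de Sitter (dS) asymptotics.

Three works on higher dimensions are closest to ours. Chen, Wu and Wei \cite{CWW} obtained the charge $-1$ for static, spherically symmetric, asymptotically flat black holes in all $D\ge5$. Tavlayan and Tekin \cite{TT} obtained $-1$ for circular five-dimensional black holes with a spherical horizon and two rotational symmetries. Paithankar and Kolekar \cite{PK} extended the pairing theorem to horizonless circular spacetimes in any dimension. The black hole charges in these works are winding numbers in a plane. For a general rotating black hole the orbit space has more than two dimensions and its topology is not fixed. We will see that the total charge can then vanish, so it cannot by itself prove that an LR exists.

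We therefore treat existence and counting separately. Theorem~\ref{th1} gives LRs for every dimension, topology and number of rotational symmetries, without circularity. Theorem~\ref{th2} computes the total charge and bounds the number of unstable LRs. The tools are classical: Smale's potentials for relative equilibria \cite{Smale}, the mountain-pass argument \cite{AR}, equivariant Morse theory \cite{Wasserman}, and the Thomson--Tait criterion \cite{Kelvin}. They become applicable through a boundary estimate that is uniform up to the rotation axes. It plays the role that light convexity has in the Morse theory of lensing \cite{HP}.

Section~\ref{s2} sets out the assumptions and defines the charge. Section~\ref{s3} analyzes the boundaries and proves existence. Section~\ref{s4} derives the charge formula and the instability. Section~\ref{s5} evaluates the charge for several families, and Sec.~\ref{s6} discusses the results.

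\section{Topological approach with rotation}
\label{s2}

Let $g$ be a smooth Lorentzian metric on $\R\times\Sigma$, of dimension $D\ge4$, with $t$ the coordinate on $\R$. The exterior $\Sigma$ is a connected manifold with compact boundary, and $g$ is smooth up to the boundary. The black hole horizons are boundary components $\Hor_1,\dots,\Hor_n$. We assume the following.

\smallskip\noindent
(A1) The field $\partial_t$ is Killing and the slices $t=\text{const}$ are spacelike, so that $t$ is a horizon-penetrating time. A torus $T=U(1)^N$, $N\ge1$, acts effectively on $\Sigma$ and preserves $g$.

\smallskip
We identify an element $\omega$ of the Lie algebra $\ft\cong\R^N$ with its Killing field, and put
\begin{equation}
\xi_\omega=\partial_t+\omega,\qquad F_\omega=g(\xi_\omega,\xi_\omega).
\end{equation}
Each $F_\omega$ is a $T$-invariant function on $\Sigma$.

\smallskip\noindent
(A2) Each $\R\times\Hor_a$ is a non-extremal Killing horizon. That is, $\xi_{\Omega_a}$ is normal to it for some $\Omega_a\in\ft$, and $F_{\Omega_a}$ has a simple zero on $\Hor_a$ and is negative just outside it.

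\smallskip\noindent
(A3) One of three outer conditions holds.

\emph{Flat.} Outside a compact set, $\Sigma$ is the complement of a ball in $\R^{D-1}$, on which $T$ acts by rotations. In Cartesian coordinates $g$ tends to the Minkowski metric and $\partial g=o(1/r)$.

\emph{AdS.} Outside a compact set, $\Sigma$ is $\{0<\rho<\rho_0\}\times S^{D-2}$, on which $T$ acts by rotations. In units of the AdS radius,
\begin{equation}
\sin^2\!\rho\; g=-dt^2+d\rho^2+\cos^2\!\rho\,d\varOmega^2_{D-2}+o(\rho),
\end{equation}
and the first derivatives of the error are also $o(\rho)$. The usual falloff $O(\rho^{D-1})$ is included.

\emph{dS.} $\Sigma$ is compact and has one more boundary component $\Hor_0$, the cosmological horizon, which obeys (A2).

\smallskip
For an invariant set $A$, let $A^\circ$ be the set of its points at which no nonzero element of $\ft$ vanishes. The remaining points form the axes. There are finitely many isotropy algebras $\ft_x=\{\omega:\omega(x)=0\}$. The axes are a finite union of closed submanifolds of codimension at least two, transverse to the boundary of any invariant domain \cite{Bredon}. Removing them therefore disconnects neither such a domain nor any of its boundary components.

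Killing's equation gives $\nabla_{\xi_\omega}\xi_\omega=-\frac12\nabla F_\omega$. The orbit of $\xi_\omega$ through $x$ is thus an affinely parametrized null geodesic exactly when
\begin{equation}
F_\omega(x)=0,\qquad dF_\omega(x)=0.\label{LR}
\end{equation}
We call it an LR with angular velocity $\omega$, and we identify LRs related by $\R\times T$. For $N=1$ this is the definition of Ref.~\cite{CH}. For $N>1$ the photon may wind on a torus, as in Ref.~\cite{TT}. The energy is $E=-g(\xi_\omega,\partial_t)$, and the angular momentum $J\in\ft^*$ is given by $J\cdot\eta=g(\xi_\omega,\eta)$. Wherever $F_\omega=0$ we have
\begin{equation}
E=J\cdot\omega,\qquad \partial F_\omega/\partial\omega=2J.\label{EJ}
\end{equation}

A $T$-invariant vector field $Y$ on $\Sigma$ commutes with every $\xi_\omega$, so
\begin{equation}
YF_\omega=(\mathcal L_Yg)(\xi_\omega,\xi_\omega).\label{lie}
\end{equation}
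An invariant function is critical at $x$ if all such $Y$ annihilate it there, because its own gradient in the slice metric is one of them. This has two consequences, both valid on the axes too.

\smallskip\noindent
(P1) \emph{The differential $dF_\omega(x)$ depends only on the vector $\xi_\omega(x)$.} Indeed, if $\xi_\omega(x)=\xi_{\omega'}(x)$, Eq.~(\ref{lie}) shows that $F_\omega-F_{\omega'}$ is critical at $x$.

\smallskip\noindent
(P2) \emph{If $(x_j,\omega_j)$ solve Eq.~(\ref{LR}), $x_j\to x$ in the interior of $\Sigma$, and $\xi_{\omega_j}(x_j)\to v$, then $v=\xi_\omega(x)$ for a solution $(x,\omega)$.} The $\omega_j$ need not be bounded. To prove this, let $\psi$ be the squared distance from the orbit $Tx$ in the slice metric. It is invariant, and smooth near that orbit. It is constant along each LR, so its spacetime Hessian vanishes on $\xi_{\omega_j}(x_j)$, and hence $\nabla^2\psi(v,v)=0$. At $x$ we have $d\psi=0$, and $\nabla^2\psi(v,v)$ is twice the squared length of the part of $v-\partial_t$ normal to $Tx$. Hence $v=\xi_\omega(x)$ for some $\omega$. This vector is null, and Eq.~(\ref{lie}) gives $YF_\omega(x)=\lim YF_{\omega_j}(x_j)=0$ for every invariant $Y$.

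\smallskip
To define a charge we need one more assumption.

\smallskip\noindent
(A4) The orbits of $\R\times T$ are timelike off the horizons: at each interior point of $\Sigma$, some $F_\omega$ is negative.

\smallskip\noindent
For $N=1$ this says that $g_{t\varphi}^2>g_{tt}g_{\varphi\varphi}$ off the axis and $g_{tt}<0$ on it, as in Refs.~\cite{CH,CHN}. Ergoregions are allowed.

On $\Sigma^\circ$ the form $\gamma(\eta,\eta')=g(\eta,\eta')$ on $\ft$ is positive definite. Completing the square gives
\begin{equation}
F_\omega=\gamma(\omega-\omega_0,\omega-\omega_0)-\nu^2,
\end{equation}
where $\omega_0$ and $\nu>0$ are smooth off the horizons by (A4). Fix a nonzero $\ell\in\ft^*$, write $|\ell|_\gamma^2=\gamma^{-1}(\ell,\ell)$, and define
\begin{equation}
H=\max\{\ell\cdot\omega:F_\omega\le0\}=\ell\cdot\omega_0+\nu|\ell|_\gamma .\label{H}
\end{equation}
This extends the potentials of Refs.~\cite{CBH,TT,CWW}. The maximum is attained at $\omega_+=\omega_0+\nu\gamma^{-1}\ell/|\ell|_\gamma$. This is the only $\omega$ for which $F_\omega=0$ and $J$ is a positive multiple of $\ell$, and it has $J=\nu\ell/|\ell|_\gamma$. Differentiating $F_{\omega_+(x)}(x)=0$ and using Eq.~(\ref{EJ}), we find
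\begin{equation}
dH=-\frac{|\ell|_\gamma}{2\nu}\,dF_\omega\Big|_{\omega=\omega_+}.\label{dH}
\end{equation}

We call $\ell$ \emph{generic} if it does not vanish identically on any nonzero $\ft_x$. This excludes finitely many proper subspaces of $\ft^*$. For $N=1$ both rotation senses $\ell=\pm1$ are generic. The angular momentum of a photon at $x$ vanishes on $\ft_x$, so a photon with generic $J$ never meets the axes. By Eq.~(\ref{dH}), the LRs whose $J$ is a positive multiple of a generic $\ell$ are then exactly the zero orbits of $\phi=\nabla H$. We call them the LRs of direction $\ell$.

Such an LR is \emph{non-degenerate} if the Hessian of $H$ is non-degenerate in the $D-1-N$ directions transverse to its $T$-orbit. Its index $\mu$ is the number of negative eigenvalues. Its isotropy group $\Gamma\subset T$ is finite and acts on the negative eigenspace. We set
\begin{equation}
w=\begin{cases}(-1)^\mu&\text{if $\Gamma$ preserves its orientation,}\\0&\text{otherwise,}\end{cases}
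\end{equation}
and $Q=\sum w$, summed over the LRs of direction $\ell$. For trivial $\Gamma$, $w$ is the Brouwer degree of $\phi$ on the orbit space. If that space is two-dimensional, $w$ is the usual winding number.

\section{Existence of light rings in high dimensions}
\label{s3}

This section uses only (A1)--(A3). We first show that near each horizon, and near infinity, there is an invariant vector field $V$ pointing toward that boundary such that, for all $\omega\in\ft$,
\begin{equation}
F_\omega(x)=0\quad\Longrightarrow\quad VF_\omega(x)>0.\label{bdry}
\end{equation}

Near a horizon, take an invariant collar $[0,s_0)\times\Hor_a$ with coordinate $s$, and let $V=-\partial_s$. Write $\xi_\omega=\zeta+\eta$ with $\zeta=\xi_{\Omega_a}$ and $\eta=\omega-\Omega_a$. Both fields are independent of $s$, and $\eta$ is tangent to $\Hor_a$. Let $\|\eta\|$ be its length, at the point considered, in the metric of $\Hor_a$. By (A1) and (A2) there are a positive function $\kappa$ on $\Hor_a$ and a constant $C$ with
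\begin{equation}
\begin{gathered}
g(\zeta,\zeta)=-\kappa s+O(s^2),\\
|g(\zeta,\eta)|\le Cs\|\eta\|,\qquad g(\eta,\eta)\ge\|\eta\|^2/C .
\end{gathered}
\end{equation}
Thus $F_\omega=0$ forces $\|\eta\|=O(\sqrt s)$, and Eq.~(\ref{lie}) gives
\begin{equation}
VF_\omega=-(\partial_sg)(\zeta+\eta,\zeta+\eta)=\kappa+O(\sqrt s).
\end{equation}
This is positive for small $s$. The estimate involves only the vector $\eta$ at the given point, and not the size of $\omega$ in $\ft$. It is therefore uniform where the horizon meets the axes.

At a flat infinity, let $V=r\partial_r$, and let $\|\omega\|$ be the Euclidean length of the vector $\omega(x)$. Then $F_\omega=0$ gives $\|\omega\|=1+o(1)$, and
\begin{equation}
VF_\omega=2\|\omega\|^2+o(1)=2+o(1).
\end{equation}

At an AdS infinity, let $V=-\partial_\rho$, and measure $\omega(x)$ on the unit sphere. Again $F_\omega=0$ gives $\|\omega\|=1+o(1)$. At such a point
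\begin{equation}
\sin^2\!\rho\;VF_\omega=V(\sin^2\!\rho\,F_\omega)=2\rho+o(\rho).
\end{equation}
This proves Eq.~(\ref{bdry}) in all cases.

Now remove from $\Sigma$ thin collars of the horizons and the far part of the asymptotic region. What remains is a compact, connected, invariant manifold $W$. Its boundary consists of an outer component $S_0$ and components $S_1,\dots,S_n$ around the black holes. Equation~(\ref{bdry}) holds on $\partial W$ and outside $W$, so all LRs lie in the interior of $W$. Also $F_{\Omega_a}<0$ on $S_a$ for $a\ge1$. Since the slices are spacelike, the null vectors $v$ over $W$ with $dt(v)=1$ form a compact set.

Next we set up the mountain pass. Fix $a\ge1$, and let $\mathcal P$ be the set of continuous paths in $W$ from $S_a$ to another boundary component. For a nonempty compact convex set $K\subset\ft$, define
\begin{equation}
G_K(x)=\min_{\omega\in K}F_\omega(x),\quad
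c(K)=\sup_{P\in\mathcal P}\,\min_{x\in P}G_K(x).
\end{equation}
Since $|c(K)-c(K')|\le\max_W|G_K-G_{K'}|$, the number $c(K)$ is continuous in $K$ for the Hausdorff distance.

The value $F_\omega(x)$ is a strictly convex function of the spacelike vector $\omega(x)$. All minimizers in $K$ therefore give the same vector $\xi_\omega(x)$, and by (P1) the same $dF_\omega(x)$. By Danskin's theorem \cite{Danskin}, a directional derivative of $G_K$ is the least of those of the minimizing $F_\omega$. Limits of minimizers are minimizers, so $G_K$ is $C^1$, with $dG_K=dF_\omega$ for any minimizer $\omega$.

We claim that \emph{if $c(K)=0$, there is an LR $(x,\omega)$ such that $\omega$ minimizes $F_\omega(x)$ over $K$.}

Suppose not. Then $dG_K\ne0$ on the compact set $W\cap\{G_K=0\}$, and $VG_K>0$ where this set meets $\partial W$. A partition of unity gives a smooth vector field $Y$, compactly supported in the interior of $\Sigma$, that equals $V$ near $\partial W$ and has $YG_K>0$ on this set. By compactness there are $\delta>0$ and a neighborhood $U$ of $W$ such that
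\begin{equation}
YG_K\ge\delta\quad\text{on }U\cap\{|G_K|\le\delta\}.
\end{equation}
Choose $\tau\in(0,1)$ so that the flow of $Y$ keeps $W$ inside $U$ up to time $\tau$. Take a path in $\mathcal P$ on which $G_K>-\delta\tau/2$, and let it flow for time $\tau$. On the new path $G_K\ge\delta\tau/2$. It starts in the component of $\Sigma\setminus W$ behind $S_a$ and ends in a different component, so it contains a subpath that belongs to $\mathcal P$. Hence $c(K)>0$, a contradiction. The claim follows.

It remains to make $c(K)$ change sign. Every path in $\mathcal P$ starts on $S_a$, so
\begin{equation}
c(K)\le\max_{S_a}F_{\Omega_a}<0\quad\text{if }\Omega_a\in K.\label{neg}
\end{equation}
On the other hand, some path in $\mathcal P$ avoids the axes, and $\gamma$ is uniformly positive definite along it. Fix a Euclidean norm on $\ft$ and use it to identify $\ft$ with $\ft^*$. There is $R_0>|\Omega_a|$ such that $F_\omega\ge1$ on this path whenever $|\omega|\ge R_0$. Thus
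\begin{equation}
c(K)\ge1\quad\text{if }K\subset\{|\omega|\ge R_0\}.\label{pos}
\end{equation}

First take $K=\{\Omega_a+\lambda\eta\}$ with $\eta\ne0$. By Eqs.~(\ref{neg}) and (\ref{pos}), $c(K)=0$ for some $\lambda>0$. The claim gives an LR with that angular velocity.

To prescribe the angular momentum instead, let $|\ell|=1$ and $R\ge2R_0$, and take
\begin{equation}
K=\{\omega:\ \ell\cdot\omega\ge u,\ |\omega|\le R\}.
\end{equation}
Equation~(\ref{neg}) applies at $u=-R_0$ and Eq.~(\ref{pos}) at $u=R_0$. So $c(K)=0$ for some $u$ in between, and the claim gives an LR. Since $K$ is convex with nonempty interior, the Lagrange conditions for the minimum read
\begin{equation}
\begin{gathered}
J=\alpha\ell-\beta\omega,\qquad \alpha,\beta\ge0,\\
\alpha(\ell\cdot\omega-u)=0,\qquad\beta(|\omega|-R)=0 .
\end{gathered}
\end{equation}
Then $E=J\cdot\omega=\alpha u-\beta R^2$, and therefore
\begin{equation}
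|J-\alpha\ell|=\beta R\le\frac{\alpha R_0+|E|}{R}.\label{err}
\end{equation}
By compactness of the normalized null vectors, $E$ and $J$ are bounded independently of $R$. Equation~(\ref{err}) then gives $\alpha\le2|J|+2|E|/R$, so $\alpha$ is bounded and $J-\alpha\ell\to0$ as $R\to\infty$. Along a subsequence the points, the null vectors and $\alpha$ converge. By (P2) the limit is an LR with $J=\alpha\ell$.

If an LR has $J=0$, then also $E=0$, and its null tangent is orthogonal to every $\xi_{\omega'}$. Under (A4) one of these is timelike, which is impossible. We have proved the following.

\begin{theorem}\label{th1}
Assume (A1)--(A3) and $n\ge1$.

(i) For every $a\ge1$ and every nonzero $\eta\in\ft$, there is an LR outside the horizons with angular velocity $\Omega_a+\lambda\eta$ for some $\lambda>0$.

(ii) For every nonzero $\ell\in\ft^*$, generic or not, there is an LR outside the horizons with $J=\alpha\ell$ and $\alpha\ge0$. If (A4) holds, then $\alpha>0$.
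\end{theorem}

For $N=1$, part (i) gives one angular velocity above that of the horizon and one below it. It applies to non-circular metrics in $D=4$ as well, even where the potential $H$ is not defined.

\section{Total charge in high dimensions}
\label{s4}

We now assume (A1)--(A4), allow $n\ge0$, and fix a generic $\ell$. The potential $H$ on $W^\circ$ has three properties.

First, Eqs.~(\ref{dH}) and (\ref{bdry}) give $VH<0$ on $(\partial W)^\circ$.

Second, $H\to+\infty$ at the axes. To see this, let $x\in W$ lie on an axis. Choose $\omega$ with $F_\omega(x)<0$, and $\eta\in\ft_x$ with $\ell\cdot\eta>0$. For every $\lambda$ we have $F_{\omega+\lambda\eta}(x)=F_\omega(x)<0$. Hence $H\ge\ell\cdot\omega+\lambda\,\ell\cdot\eta$ in some neighborhood of $x$, and $\lambda$ is arbitrary. In particular, the sublevel sets of $H$ in $W^\circ$ are compact.

Third, the critical set of $H$ is compact. Any sequence of LRs of direction $\ell$ has a subsequence whose normalized tangents converge. By (P2) the limit is an LR. Its $J$ is a non-negative multiple of $\ell$, and it is nonzero by (A4). So the limit is again a critical point in $W^\circ$.

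Suppose that the LRs of direction $\ell$ are non-degenerate. By the third property there are finitely many. Choose an invariant Riemannian metric on $W$ for which $V$ is normal to the boundary. The downward gradient flow of $H$ then leaves $W^\circ$ transversally along $(\partial W)^\circ$, and we stop each trajectory there. By the second property, no trajectory approaches the axes. Put
\begin{equation}
Z_u=\{H\le u\}\cup(\partial W)^\circ .
\end{equation}
If $[u,u']$ contains no critical value, the stopped flow gives an equivariant deformation retraction of $Z_{u'}$ onto $Z_u$. This includes $u'=\infty$, where $Z_{u'}=W^\circ$. For $u<\min H$ we have $Z_u=(\partial W)^\circ$.

The critical orbits lie in the interior, so the handle theorem of equivariant Morse theory applies to them \cite{Wasserman}. It states that crossing a critical value attaches, up to equivariant homotopy, one disc bundle $T\times_\Gamma\mathbb D^\mu$ along its boundary for each critical orbit. After dividing by $T$, the attached pair is $(\mathbb D^\mu,\partial\mathbb D^\mu)/\Gamma$. Its rational homology is the $\Gamma$-invariant part of $\Ho_*(\mathbb D^\mu,\partial\mathbb D^\mu)$ \cite{Bredon}. This is one-dimensional, in degree $\mu$, if $w\neq0$, and it vanishes if $w=0$.

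Let $M_j$ be the number of LRs of direction $\ell$ with index $j$ and $w\ne0$. Define
\begin{equation}
X=W^\circ/T,\qquad \partial X=(\partial W)^\circ/T .
\end{equation}
Thus $X$ is the orbit space without the axes, and $\partial X$ represents the horizons and the outer boundary. The exact sequences of the filtration $Z_u/T$ give, with rational coefficients,
\begin{equation}
M_j\ge\dim\Ho_j(X,\partial X),\quad
\sum_j(-1)^jM_j=\chi(X,\partial X).\label{morse}
\end{equation}
The space $X$ is connected and $\partial X$ has $n+1$ components. The group $\Ho_1(X,\partial X)$ maps onto the kernel of $\Ho_0(\partial X)\to\Ho_0(X)$, which has dimension $n$. Hence $M_1\ge n$.

If some LRs are degenerate, a small invariant perturbation of $H$ near its critical set makes all critical orbits non-degenerate \cite{Wasserman}. The three properties are preserved, so the total charge does not depend on the perturbation. We take it as the definition of $Q$ in this case. An isolated zero with trivial isotropy then contributes its Brouwer degree, as usual.

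We turn to stability. A saddle of $H$ need not be unstable, since rotation produces Coriolis-type forces, so the equations of motion must be examined. Any future-directed null vector $v$ with angular momentum $\ell$ and energy $E$ obeys
\begin{equation}
E-H=-g(v,\xi_{\omega_+})\ge0,\label{EH}
\end{equation}
with equality exactly when $v$ is parallel to $\xi_{\omega_+}$.

Null geodesics parametrized by $t$ are the trajectories of the Hamiltonian $E=\mathcal N|p|-\mathcal N^ip_i$, where $\mathcal N$ and $\mathcal N^i$ are the lapse and shift. A neighborhood of the $T$-orbit of an LR is finitely covered by the product of $T$ and a ball. Let $y$ be coordinates on the ball, with the LR at $y=0$, and let $\pi$ be their momenta. Fix $J=\ell$. The covector $p$ then ranges over an affine subspace that misses the origin, so $E$ has positive definite Hessian in $\pi$. By Eq.~(\ref{EH}) its minimum over $\pi$ is $H(y)$, attained at a smooth $\pi_0(y)$. To second order about the LR,
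\begin{equation}
E=H(y)+\tfrac12\big(\pi-\pi_0(y)\big)\cdot A^{-1}\big(\pi-\pi_0(y)\big),
\end{equation}
with a constant positive definite matrix $A$. With $L=\partial\pi_0/\partial y$ and $H''$ evaluated at $y=0$, the linearized equations are
\begin{equation}
A\ddot y+(L-L^{\mathsf T})\dot y+H''y=0 .
\end{equation}
The real polynomial $\det[\lambda^2A+\lambda(L-L^{\mathsf T})+H'']$ is positive for large $\lambda$ and has the sign $(-1)^\mu$ at $\lambda=0$. For odd $\mu$ it has a positive root, and a perturbation grows like $e^{\lambda t}$. This is the Thomson--Tait argument \cite{Kelvin}. Collecting these facts, we obtain our second result.

\begin{theorem}\label{th2}
Assume (A1)--(A4). For every generic $\ell$, the total charge of the LRs of direction $\ell$ is
\begin{equation}
Q=\chi(X,\partial X).\label{Q}
\end{equation}
It depends only on the action of $T$ on the exterior, and not on the metric or on $\ell$. If these LRs are non-degenerate, they are finite in number and obey Eq.~(\ref{morse}). In that case at least $n$ of them have index one and $w=-1$, and every one with $w=-1$ is exponentially unstable.
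\end{theorem}

\section{Total charge: spheres, rings and other horizons}
\label{s5}

Many exteriors are obtained, as manifolds with a $T$-action, by cutting bodies out of Euclidean space. Suppose that $W$ is a round ball $\mathbb B\subset\R^{D-1}$, on which $T$ acts by rotations, minus the interiors of disjoint invariant bodies $B_1,\dots,B_n$. Let $B$ be their union. By excision,
\begin{equation}
\Ho_j(X,\partial X)\cong\Ho_j\big(\mathbb B^\circ/T,\ (S_0^\circ\sqcup B^\circ)/T\big).
\end{equation}
The set $\mathbb B^\circ$ retracts radially onto $S_0^\circ$, so the pair $(\mathbb B^\circ/T,S_0^\circ/T)$ has no homology. The exact sequence of a triple then identifies the right-hand side with $\Ho_{j-1}(B^\circ/T)$. Therefore
\begin{equation}
Q=-\sum_{a=1}^n\chi(B_a^\circ/T).\label{bodies}
\end{equation}
For $n=0$ this gives $Q=0$, in agreement with the pairing theorems of Refs.~\cite{CBH,PK}.

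Each such exterior carries a static, asymptotically flat metric obeying (A1)--(A4). Take $g=-f\,d\bar t^{\,2}+q$ with invariant $f$ and $q$, where $f>0$ off the horizons and $g$ is the Minkowski metric far away. Near each horizon take $f=\sigma^2$ and $q=d\sigma^2+q_a$, with $q_a$ an invariant metric on $\Hor_a$. There $g$ is a Rindler wedge times $\Hor_a$. Regular coordinates are $s=\sigma^2/2$ and $t=\bar t+\ln\sigma-s$, and the slices remain spacelike if the derivative of $\ln\sigma-s$ is cut off within the collar. All values of $Q$ found below from Eq.~(\ref{bodies}) are therefore attained. We do not claim that these model metrics solve any particular field equations.

\subsection{Spherical horizons}

Write $\R^{D-1}=\mathbb C^k\oplus\R^d$, where $T$ fixes $\R^d$ and rotates the coordinate $z_j$ with a nonzero weight $m_j\in\ft^*$. Let $b$ be the number of subsets $I\subset\{1,\dots,k\}$ for which $(m_j)_{j\in I}$ is a basis of $\ft^*$.

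If $B$ is a round ball, $B^\circ/T$ is homotopy equivalent to $O=(\mathbb C^k)^\circ/T$. A point lies in $(\mathbb C^k)^\circ$ exactly when the weights of its nonzero coordinates span $\ft^*$. The points whose nonzero coordinates are indexed by such a set $I$ form a stratum
\begin{equation}
\R_+^{|I|}\times U(1)^{|I|-N}\subset O .
\end{equation}
Its compactly supported Euler characteristic $\chi_c$ is $(-1)^N$ if $|I|=N$, and zero otherwise. Since $\chi_c$ is additive, $\chi_c(O)=(-1)^Nb$. The space $O$ is an oriented orbifold of dimension $2k-N$, so Poincar\'e duality \cite{Satake} gives $\chi(O)=(-1)^N\chi_c(O)$. Thus
\begin{equation}
Q=-b .\label{b}
\end{equation}
In the non-degenerate case there are at least $b$ unstable LRs of each generic direction.

We have $b=1$ exactly when $k=N$, that is, when $T$ rotates its planes independently. This covers non-extremal Myers--Perry black holes with arbitrary spins, taken with the full torus, and all deformations that keep this symmetry and (A1)--(A4). If instead a single circle rotates $k$ planes, then $Q=-k$ for each rotation sense. This applies to deformations of equal-spin black holes that keep only that circle.

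As a check, consider a static spherical metric with $g_{tt}=-f(r)$ and squared area radius $h(r)$. For $N=1$ and $\ell=1$,
\begin{equation}
H=\sqrt{f/h}\,\Big(\sum_jm_j^2|z_j|^2\Big)^{-1/2},
\end{equation}
where the $z_j$ are now coordinates on the unit sphere. For $k=1$ the critical orbits are the circles $|z_1|=1$ on the PSs, and the angular Hessian is positive definite. So $w=-1$ at a maximum of $f/h$ and $w=+1$ at a minimum. Equation~(\ref{b}) then reproduces the result of Ref.~\cite{CWW}, and extends it to AdS and dS asymptotics. For $m_1>\dots>m_k>0$, each PS carries one critical circle in each plane. At a non-degenerate maximum of $f/h$ their indices are $1,3,\dots,2k-1$, and their charges add up to $-k$.

\subsection{Black rings, Saturns and lenses}

Let $T$ rotate the $k$ planes independently. A ring with horizon $S^1\times S^{D-3}$ is described by the body
\begin{equation}
(|z_1|-r_0)^2+|z_2|^2+\dots+|z_k|^2+|x|^2\le\epsilon^2,\label{ring}
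\end{equation}
with $x\in\R^d$ and $\epsilon<r_0$. In the variables $(|z_j|,x)$ the set $B^\circ/T$ is convex, as it is for a ball. Any arrangement of $n$ such rings and balls therefore has
\begin{equation}
Q=-n
\end{equation}
in every dimension. This includes black rings and black Saturns. For $D=4$ it gives the result of Ref.~\cite{CHN}, now without circularity.

Other topologies are covered by Eq.~(\ref{Q}) directly. Take $D=5$ and $N=2$, with a standard rod structure \cite{HY}. Then $W/T$ is a disc whose edge consists of axes, $n$ horizon intervals and one outer interval. Hence $Q=1-(n+1)=-n$ for every rod structure, including those with lens-space horizons or with two-cycles outside the horizons.

\subsection{Vanishing and positive charge}

Take the ring (\ref{ring}) in $D=5$, with only one rotational symmetry. If the circle rotates both planes with weight one, then $B^\circ/T$ is a three-ball and $Q=-1$. A spherical horizon with the same symmetry has $Q=-2$. The charge thus detects the horizon topology, unlike in four dimensions \cite{CHN}.

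If the circle rotates only $z_2$, then $B^\circ/T$ is a circle times a half-disc, and $Q=0$. The total charge is the same as for a horizonless star. Yet Theorem~\ref{th1} gives an LR for each rotation sense. In the non-degenerate case Eq.~(\ref{morse}) gives two, of indices one and two.

For $D\ge6$, even the largest torus, $N=\lfloor(D-1)/2\rfloor$, does not fix the charge. The space $(\R^{D-1})^\circ/T$ is then an open convex set of dimension $D-1-N\ge3$. Inside it, thicken a wedge of $j\ge0$ circles. The preimage is a body with connected boundary and $\chi(B^\circ/T)=1-j$. A single black hole can therefore have $Q=j-1$ for any $j\ge0$.

\section{Discussion and conclusion}
\label{s6}

We have shown that a stationary black hole with a non-extremal Killing horizon and one rotational symmetry has LRs, in any dimension, for any topology, and for flat, AdS or dS asymptotics. When the symmetry orbits are timelike, every direction of angular momentum occurs, and the total charge for a generic direction is $\chi(X,\partial X)$.

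This formula explains the value $-1$ found in Refs.~\cite{CH,Wei,TT,CWW}. In each case the horizon is spherical and the symmetry rotates its planes independently. In general the charge depends on the horizon and on the rotation group, and as these and the dimension vary it takes every integer value. The statement that holds for all topologies is the bound $M_1\ge n$: in the non-degenerate case there are at least as many unstable LRs of each generic direction as there are black holes.

Non-extremality cannot simply be dropped, since the extremal Kerr black hole has no co-rotating LR outside its horizon. Our counting and instability results use (A4), and we have not determined what replaces them when it fails. Kaluza--Klein asymptotics, for which Eq.~(\ref{bdry}) needs a separate analysis, also remain to be studied.

\end{document}
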